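\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Gumbel law for the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rider and Sinclair showed that the spectral radius of an $n\times n$ matrix of independent standard real Gaussians, suitably centered and scaled, has a Gumbel limit. We give a short and elementary proof that starts from the joint density of the eigenvalues and covers even and odd $n$ together. It uses no Fredholm determinants, no quoted asymptotics for the incomplete gamma function, and no limit law for the largest real eigenvalue. The Poisson limit of the outermost complex eigenvalues comes with it.
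\end{abstract}

\section{Introduction}

Let $M_n$ be an $n\times n$ matrix of independent standard real Gaussians. Of the three ensembles of Ginibre (1965), this one took the longest to solve, since its spectrum mixes real points with complex conjugate pairs. The joint law of the eigenvalues was found by Lehmann and Sommers (1991) and Edelman (1997). That the correlation functions are Pfaffians was shown by Forrester and Nagao (2007), Sommers (2007) and Borodin and Sinclair (2009). For odd $n$ see Sommers and Wieczorek (2008), Forrester and Mays (2009) and Sinclair (2009).

By the circular law the eigenvalues fill out the disk of radius $\sqrt n$. The outermost ones lie slightly beyond it, at a distance described by
\[
\gamma_n=\log\frac{n}{2\pi(\log n)^2},\qquad
s_n(r)=\sqrt n+\sqrt{\frac{\gamma_n}{4}}+\frac{r}{\sqrt{4\gamma_n}} .
\]
The purpose of this note is to give a simple proof of the following theorem of Rider and Sinclair (2014).

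\begin{teo}\label{main}
The spectral radius $R_n$ of $M_n$ satisfies, for every $t\in\R$,
\[
\lim_{n\to\infty}\Prob\Bigl(\sqrt{4\gamma_n}\,\bigl(R_n-\sqrt n-\sqrt{\gamma_n/4}\,\bigr)\le t\Bigr)=e^{-\frac12e^{-t}} .
\]
\end{teo}

For complex Gaussian entries the same holds without the factor $\frac12$ [Rider (2003)]. That case is easy because the moduli of the eigenvalues are distributed as independent variables [Kostlan (1992)], a tool which is missing for real entries. Like Rider and Sinclair, we treat the two kinds of eigenvalues separately. Write $\C_+$ for the open upper half plane.

\begin{teo}\label{complex}
For every $t\in\R$, the number of eigenvalues $z\in\C_+$ with $|z|>s_n(t)$ converges in law to a Poisson variable of mean $\frac12e^{-t}$.
\end{teo}

\begin{teo}\label{real}
For every $t\in\R$, the expected number of real eigenvalues $x$ with $|x|>s_n(t)$ is $O(\gamma_n^{-1/4})$.
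\end{teo}

Theorem \ref{main} follows at once. The event $R_n\le s_n(t)$ says that both counts are zero. The first is zero with probability tending to $e^{-\frac12e^{-t}}$, and the second with probability tending to one. We also recover the Poisson limit found in the same paper.

\begin{cor}\label{poisson}
Write each eigenvalue in $\C_+$ as $s_n(r)e^{i\theta}$. The points $(r,\theta)$ converge, in finite-dimensional distributions, to the Poisson process on $\R\times(0,\pi)$ with intensity $\frac1{2\pi}e^{-r}\,dr\,d\theta$.
\end{cor}

The original proof expresses the complex gap probability through the Fredholm determinant of a $2\times2$ matrix kernel. It passes to a regularized determinant and bounds a Hilbert--Schmidt norm region by region, using three quoted asymptotic results for the truncated exponential series. The real eigenvalues are handled by a second operator analysis, which yields the limit law of the largest one [corrected in Poplavskyi, Tribe and Zaboronski (2017)]. The closest later works keep the determinant and the quoted asymptotics. Cipolloni, Erd\H{o}s, Schr\"oder and Xu (2022) streamlined the method for the rightmost eigenvalue, and Hu and Ma (2025) built on their version to find the rate of convergence in Theorem \ref{main}.

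Three things shorten the argument here. First, we divide the $k$-point function by the product of the one-point functions. The weights cancel, and the quotient is bounded by Cauchy--Schwarz. Its limit is therefore needed only at fixed, distinct angles, and no analysis near the diagonal is required. Second, one inequality with a three-line proof (Lemma \ref{sum}) supplies everything we need about the truncated exponential. Third, another use of Cauchy--Schwarz reduces the real eigenvalues to an estimate already made for the complex ones. Deducing a Poisson limit from the correlation functions is of course classical. For the rightmost eigenvalues of elliptic ensembles, Poisson limits were obtained by saddle point analysis and dominated convergence in Bender (2010) and Akemann and Phillips (2014).

The only random matrix result we assume is the joint density (\ref{jpdf}). Section \ref{sec2} derives the known correlation formulas from it. A reader content to quote those formulas needs only Sections \ref{sec3} and \ref{sec4}, which prove Theorems \ref{complex} and \ref{real}. Section \ref{sec5} has some closing remarks.

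\section{Pfaffians}\label{sec2}

For $z=x+iy\in\C_+$ and $w\in\C$ put
\[
W(z)=e^{y^2-x^2}\erfc(\sqrt2\,y),\qquad \ee_N(w)=\sum_{j=0}^N\frac{w^j}{j!},
\]
where $\erfc(a)=\frac2{\sqrt\pi}\int_a^\infty e^{-\tau^2}d\tau$. Let $\rho_k$ be the $k$-point correlation function of the eigenvalues of $M_n$ in $\C_+$, and let $\rho_\R$ be the intensity of the real eigenvalues.

\begin{prop}\label{corr}
Let $n\ge2$ and $(\zeta_1,\dots,\zeta_{2k})=(z_1,\bar z_1,\dots,z_k,\bar z_k)$. Then
\begin{equation}\label{pf}
\rho_k(z_1,\dots,z_k)=\Pf\bigl[K_n(\zeta_a,\zeta_b)\bigr]_{a,b=1}^{2k}\prod_{j=1}^kW(z_j),
\qquad K_n(z,w)=\frac{i(w-z)}{\sqrt{2\pi}}\,\ee_{n-2}(zw).
\end{equation}
On the real line,
\begin{equation}\label{rhoR}
\rho_\R(x)=\frac{e^{-x^2/2}}{2^{n/2}\,\Gamma(n/2)}\,\E\,|\det(x-M_{n-1})| .
\end{equation}
\end{prop}

Formula (\ref{pf}) comes from the papers cited in the Introduction, and (\ref{rhoR}) from Edelman, Kostlan and Shub (1994). We include a proof for completeness. It is essentially the Grassmann calculation of Sommers and Wieczorek (2008), with the kernel read off from the one-point function as in Sommers (2007) and Akemann, Phillips and Sommers (2009).

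\subsection{From the joint density to correlations}

Let $\ell+2m=n$. On the event that $M_n$ has exactly $\ell$ real eigenvalues, list them as $x_1<\dots<x_\ell$, and list those in $\C_+$ in uniformly random order as $z_1,\dots,z_m$. The theorem of Lehmann and Sommers (1991) and Edelman (1997) states that on this event the joint density is
\begin{equation}\label{jpdf}
\frac{1}{C_n\,m!}\,\bigl|\Delta(z_1,\bar z_1,\dots,z_m,\bar z_m,x_1,\dots,x_\ell)\bigr|\prod_{j=1}^m2W(z_j)\prod_{j=1}^\ell e^{-x_j^2/2}.
\end{equation}
Here $\Delta(\lambda)=\prod_{a<b}(\lambda_b-\lambda_a)$ and $C_n=2^{n(n+1)/4}\prod_{j=1}^n\Gamma(j/2)$. We also need the identity
\begin{equation}\label{second}
\E\,|\det(z-M_N)|^2=\sum_{j=0}^N\binom Nj j!\,|z|^{2(N-j)}=N!\,\ee_N(|z|^2).
\end{equation}
It holds because the expansion of the determinant contains $\binom Njj!$ distinct squarefree monomials of degree $j$ in the entries, each with coefficient $\pm z^{N-j}$, and such monomials are orthonormal.

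\begin{proof}[Proof of Proposition \ref{corr}]
Fix one real eigenvalue, or one conjugate pair, in (\ref{jpdf}). The remaining variables carry the density for $M_{n-1}$, or $M_{n-2}$, weighted by the characteristic polynomial at the fixed points. Hence
\[
\rho_\R(x)=\frac{C_{n-1}}{C_n}\,e^{-x^2/2}\,\E\,|\det(x-M_{n-1})|,\qquad
\rho_1(z)=\frac{C_{n-2}}{C_n}\,4y\,W(z)\,\E\,|\det(z-M_{n-2})|^2 .
\]
The first formula is (\ref{rhoR}). The duplication formula gives $C_n/C_{n-2}=2\sqrt{2\pi}\,(n-2)!$, so by (\ref{second}) the second reads
\begin{equation}\label{rho1}
\rho_1(z)=\sqrt{2/\pi}\;y\,W(z)\,\ee_{n-2}(|z|^2)=W(z)K_n(z,\bar z).
\end{equation}

For general $k$, work in the exterior algebra of $\C^n$ with basis $f_1,\dots,f_n$, and write $[\eta]$ for the coefficient of $f_1\wedge\dots\wedge f_n$ in $\eta$. Set
\[
v(\lambda)=\sum_{j=1}^n\lambda^{j-1}f_j,\qquad u(x)=e^{-x^2/2}v(x),\qquad \omega(z)=2iW(z)\,v(z)\wedge v(\bar z).
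\]
In (\ref{jpdf}) we have $|\Delta|=i^m\Delta$. Indeed, $i(\bar z_j-z_j)>0$, and the other factors of $\Delta$ are positive or come in conjugate pairs. By Vandermonde's determinant, (\ref{jpdf}) therefore equals
\[
\frac1{C_n\,m!}\bigl[\omega(z_1)\wedge\dots\wedge\omega(z_m)\wedge u(x_1)\wedge\dots\wedge u(x_\ell)\bigr].
\]
With $\alpha=\int_\R u(x)\,dx$ and $\beta=\int_{x_1<x_2}u(x_1)\wedge u(x_2)\,dx$, the formula of de Bruijn (1955) says that
\[
\sum_{\ell\ge0}\int_{x_1<\dots<x_\ell}u(x_1)\wedge\dots\wedge u(x_\ell)\,dx=(1+\alpha)\wedge e^{\beta}.
\]
(If all the integrals are cut off at $T$, both sides solve $F'(T)=F(T)\wedge u(T)$ with $F(-\infty)=1$.) Integrating out all variables but $z_1,\dots,z_k$ and summing over $\ell$ and $m$, we find
\[
\rho_k(z_1,\dots,z_k)=C_n^{-1}\bigl[\omega(z_1)\wedge\dots\wedge\omega(z_k)\wedge(1+\alpha)\wedge e^{\Omega}\bigr],\qquad \Omega=\beta+\int_{\C_+}\omega(z)\,d^2z .
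\]
For $k=0$ the left side is the total probability, $1$.

If $n$ is even, the term $\alpha$ contributes nothing, by degree. If $n$ is odd, only $\alpha$ contributes. We then absorb it by adjoining a basis vector $f_{n+1}$, replacing $\Omega$ with $\Omega+\alpha\wedge f_{n+1}$, and letting $[\,\cdot\,]$ denote the coefficient of $f_1\wedge\dots\wedge f_{n+1}$. In both cases $[e^\Omega]=C_n\neq0$ and
\[
\rho_k(z_1,\dots,z_k)=L\bigl(\omega(z_1)\wedge\dots\wedge\omega(z_k)\bigr),\qquad L(\eta)=[\eta\wedge e^\Omega]/[e^\Omega].
\]
The functional $L$ obeys Wick's rule: $L(v_1\wedge\dots\wedge v_{2k})=\Pf[L(v_a\wedge v_b)]$ for any vectors $v_a$. To check this, note that $\Omega$ is nondegenerate, so $\Omega=f_1'\wedge f_2'+f_3'\wedge f_4'+\cdots$ in some basis. Both sides of the rule are multilinear and alternating. On basis vectors in increasing order, both equal $1$ if the vectors make up $k$ of the pairs $(f'_{2j-1},f'_{2j})$, and both vanish otherwise.

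This proves (\ref{pf}) with the polynomial $2iL(v(z)\wedge v(w))$ in place of $K_n(z,w)$. By (\ref{rho1}) the two polynomials agree whenever $w=\bar z$ and $z\in\C_+$, so they are identical.
\end{proof}

\section{Complex points}\label{sec3}

Fix $t\in\R$. From here on $n$ is large, and $C$ denotes a constant that may depend on $t$. We use the coordinates
\[
z=s_n(r)e^{i\theta},\qquad (r,\theta)\in\cT=(t,\infty)\times(0,\pi),\qquad d^2z=\frac{s_n(r)}{\sqrt{4\gamma_n}}\,dr\,d\theta .
\]
Let $X_n(B)$ count the eigenvalues with coordinates in $B\subset\cT$, and set $\mu(B)=\frac1{2\pi}\int_Be^{-r}dr\,d\theta$. The intensity of $X_n$ and the normalized correlations are
\[
p_n(r,\theta)=\frac{s_n(r)}{\sqrt{4\gamma_n}}\,\rho_1(z),\qquad Q_n=\frac{\rho_k(z_1,\dots,z_k)}{\rho_1(z_1)\cdots\rho_1(z_k)},
\]
where $Q_n$ is viewed as a function on $\cT^k$.

\begin{lemma}\label{key}
{\rm(i)} On $\cT$ we have $p_n\le Ce^{-r/4}$, and $p_n\to\frac1{2\pi}e^{-r}$ pointwise.

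{\rm(ii)} Fix $k\ge1$ and a compact $B\subset\cT$. Then $Q_n$ is bounded on $B^k$, uniformly in $n$, and $Q_n\to1$ at every point of $B^k$ whose angles $\theta_1,\dots,\theta_k$ are distinct.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{complex}]
For compact $B\subset\cT$, Lemma \ref{key} and dominated convergence give
\begin{equation}\label{moments}
\E\bigl[X_n(B)(X_n(B)-1)\cdots(X_n(B)-k+1)\bigr]=\int_{B^k}Q_n\prod_{j=1}^kp_n(r_j,\theta_j)\,dr_j\,d\theta_j\longrightarrow\mu(B)^k .
\end{equation}
The limits are the factorial moments of the Poisson law of mean $\mu(B)$. That law is determined by its moments, so $X_n(B)$ converges to it. Also, by part (i),
\begin{equation}\label{trunc}
\Prob\bigl(X_n(\cT)\ne X_n(B)\bigr)\le\int_{\cT\setminus B}p_n\longrightarrow\mu(\cT\setminus B).
\end{equation}
Letting $B$ increase to $\cT$, we conclude that $X_n(\cT)$ is asymptotically Poisson with mean $\mu(\cT)=\frac12e^{-t}$.
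\end{proof}

Lemma \ref{key} rests on two facts about $\ee_N$. The approximation in the first goes back to Szeg\H{o} (1924), and an error term of this order appears in Kriecherbauer, Kuijlaars, McLaughlin and Miller (2008). In the range we need, it follows by summation by parts.

\begin{lemma}\label{sum}
If $w\in\C$ and $|w|>N$, then
\[
\ee_N(w)=\frac{w^{N+1}}{N!\,(w-N)}\,(1+\varepsilon),\qquad|\varepsilon|\le\frac{N}{(|w|-N)^2}.
\]
\end{lemma}

\begin{proof}
Let $(N)_j=N(N-1)\cdots(N-j+1)$, so that $N!\,w^{-N}\ee_N(w)=\sum_{j\ge0}(N)_jw^{-j}$. Since $(N)_{j+1}-N(N)_j=-j(N)_j$,
\[
\Bigl(1-\frac Nw\Bigr)\sum_{j\ge0}\frac{(N)_j}{w^j}=1-\sum_{j\ge1}\frac{j\,(N)_j}{w^{j+1}} .
\]
The last sum has modulus at most $\sum_{j\ge1}jN^j|w|^{-j-1}=N/(|w|-N)^2$.
\end{proof}

We apply this with $N=n-1$ or $N=n-2$. For fixed $r$,
\begin{equation}\label{dist}
s_n(r)^2\sim n,\qquad s_n(r)^2-N\sim\sqrt{n\gamma_n}.
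\end{equation}
In particular $\varepsilon=O(1/\gamma_n)$, uniformly over all complex $w$ with $|w|\ge s_n(t)^2$.

\begin{lemma}\label{profile}
For $N\in\{n-2,n-1\}$ and $s=s_n(r)$, put $h_{n,N}(r)=\gamma_n^{-1/2}\,s\,e^{-s^2}\ee_N(s^2)$. On $[t,\infty)$ we have $h_{n,N}(r)\le Ce^{-r/4}$, and $h_{n,N}(r)\to e^{-r}$ pointwise.
\end{lemma}

\begin{proof}
By Lemma \ref{sum} it suffices to prove both claims for
\[
g(r)=\frac{s^{2N+3}e^{-s^2}}{\sqrt{\gamma_n}\,N!\,(s^2-N)} .
\]
Write $s=\sqrt n+\delta$, with $\delta=(\gamma_n+r)/\sqrt{4\gamma_n}$. For fixed $r$, (\ref{dist}) and Stirling's formula give
\[
g(r)\sim\frac n{\gamma_n}\,\frac{s^{2n}e^{-s^2}}{n!}
\sim\frac{\sqrt n}{\sqrt{2\pi}\,\gamma_n}\exp\Bigl(2n\log\Bigl(1+\frac\delta{\sqrt n}\Bigr)-2\delta\sqrt n-\delta^2\Bigr)
\sim\frac{\sqrt n}{\sqrt{2\pi}\,\gamma_n}\,e^{-2\delta^2}.
\]
Now $2\delta^2=\frac12\gamma_n+r+o(1)$ and $e^{-\gamma_n/2}=\sqrt{2\pi/n}\,\log n$. As $\gamma_n\sim\log n$, we get $g(r)\to e^{-r}$.

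For all $r\ge t$,
\[
\frac{d}{ds}\log g=\frac{2N+3}{s}-2s-\frac{2s}{s^2-N}\le\frac{2n}{s}-2s\le-2\delta .
\]
Hence $\frac d{dr}\log g\le-(\gamma_n+r)/(2\gamma_n)\le-\frac14$ once $\gamma_n\ge2|t|$. So $g(r)\le g(t)e^{-(r-t)/4}$, and $g(t)$ stays bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
\emph{Step} 1 concerns the intensity. By (\ref{rho1}),
\[
p_n(r,\theta)=\frac1{2\pi}\,q\bigl(s_n(r)\sin\theta\bigr)\,h_{n,n-2}(r),
\]
where
\[
q(y)=\sqrt{2\pi}\,y\,e^{2y^2}\erfc(\sqrt2\,y)=\int_0^\infty e^{-\tau-\tau^2/(8y^2)}\,d\tau .
\]
The integral shows that $0<q<1$ and that $q(y)\to1$ as $y\to\infty$. Part (i) now follows from Lemma \ref{profile}.

\emph{Step} 2 concerns $Q_n$. Let $N=n-2$ and $d_{2j-1}=d_{2j}=K_n(z_j,\bar z_j)^{1/2}$. The weights $W$ cancel between (\ref{pf}) and (\ref{rho1}), leaving
\[
Q_n=\Pf[A_{ab}]_{a,b=1}^{2k},\qquad A_{ab}=\frac{K_n(\zeta_a,\zeta_b)}{d_ad_b}.
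\]
Here $A_{2j-1,2j}=1$, and in general
\[
|A_{ab}|=\frac{|\zeta_a-\zeta_b|}{2\,|\im\zeta_a\,\im\zeta_b|^{1/2}}\cdot
\frac{|\ee_N(\zeta_a\zeta_b)|}{\ee_N(|\zeta_a|^2)^{1/2}\,\ee_N(|\zeta_b|^2)^{1/2}} .
\]
On $B^k$ the first factor is bounded, since all the $|\zeta_a|$ and $|\im\zeta_a|$ are of order $\sqrt n$. The second is at most $1$ by Cauchy--Schwarz. Thus $Q_n$ is bounded.

Now fix a point of $B^k$ with distinct angles, and let $\zeta_a\in\{z_j,\bar z_j\}$ and $\zeta_b\in\{z_l,\bar z_l\}$ with $j\ne l$. By Lemma \ref{sum}, the second factor is asymptotic to
\[
\frac{(|\zeta_a|^2-N)^{1/2}\,(|\zeta_b|^2-N)^{1/2}}{|\zeta_a\zeta_b-N|}.
\]
The numerator is of order $\sqrt{n\gamma_n}$, by (\ref{dist}). The denominator is of order $n$, because $\zeta_a\zeta_b/n\to e^{i(\pm\theta_j\pm\theta_l)}$, which is not $1$ for distinct $\theta_j,\theta_l\in(0,\pi)$. So $A_{ab}\to0$. Every term of the Pfaffian contains such an entry, except $A_{12}A_{34}\cdots A_{2k-1,2k}=1$. Therefore $Q_n\to1$.
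\end{proof}

\begin{proof}[Proof of Corollary \ref{poisson}]
Let $B_1,\dots,B_d$ be disjoint Borel subsets of a compact $B\subset\cT$. Integrating over $B_1^{k_1}\times\dots\times B_d^{k_d}$ in (\ref{moments}) shows that the joint factorial moments of the $X_n(B_j)$ tend to $\prod_j\mu(B_j)^{k_j}$. These counts thus converge to independent Poisson variables with means $\mu(B_j)$. By (\ref{trunc}) the same is true for any disjoint Borel subsets of $\cT$, and $t$ was arbitrary.
\end{proof}

\section{Real points}\label{sec4}

\begin{proof}[Proof of Theorem \ref{real}]
Apply Cauchy--Schwarz in (\ref{rhoR}) and use (\ref{second}):
\[
\rho_\R(x)^2\le\frac{(n-1)!}{2^n\,\Gamma(n/2)^2}\,e^{-x^2}\ee_{n-1}(x^2)\le C\sqrt n\;e^{-x^2}\ee_{n-1}(x^2),
\]
the last step by Stirling's formula. Take $x=\pm s_n(r)$ with $r\ge t$. Then $|x|\ge\sqrt n$, so Lemma \ref{profile} gives
\[
\rho_\R(x)^2\le C\sqrt{\gamma_n}\,h_{n,n-1}(r)\le C\sqrt{\gamma_n}\,e^{-r/4}.
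\]
Consequently
\[
\int_{|x|>s_n(t)}\rho_\R(x)\,dx\le C\gamma_n^{1/4}\int_t^\infty e^{-r/8}\,\frac{dr}{\sqrt{4\gamma_n}}=O(\gamma_n^{-1/4}).\qedhere
\]
\end{proof}

\section{Remarks and open questions}\label{sec5}

The argument is aimed at the limit theorem alone. The bound in Theorem \ref{real} is crude. It does not identify the law of the largest real eigenvalue, which Theorem \ref{main} does not need. Nor have we tracked the speed of convergence, which Hu and Ma (2025) show to be of order $\log\log n/\log n$.

The Pfaffian formula for $k\ge2$ was used only in Step 2 of Lemma \ref{key}. One may ask whether the asymptotic independence proved there has a direct explanation in terms of the matrix entries, as that would remove the Pfaffians as well. It would also be interesting to find an equally simple substitute for Lemma \ref{sum} in the real elliptic ensemble, whose kernel is a sum of products of Hermite polynomials.

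\end{document}
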